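\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\bL}{\mathcal{L}}
\newcommand{\bM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\sc Number and Monodromy of the Solutions of String Equations
in the Dispersionless Toda Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Takasaki string equations and the power-type hodograph sectors of the
truncated dispersionless Toda hierarchy are shown to be solvable for all
exponents and all truncation orders allowed by degree considerations. The exact
number $N$ of solutions is found, and it is the same for all times outside an
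explicit set of hypersurfaces. The solutions are the branches of one algebraic
function whose monodromy group is the symmetric group $S_N$. Applications to the
two-matrix model and to Laplacian growth are given.
\end{abstract}

\section{Introduction}

The dispersionless Toda (dToda) hierarchy \cite{TT} governs the planar limits of
two-dimensional string theory \cite{Ta} and of the two-matrix model \cite{Be},
as well as the growth of planar domains \cite{WZ}. Its unknowns are two series
\begin{equation}\label{lax}
\bL=p+u_1+\frac{u_2}{p}+\cdots,\qquad
\bar\bL^{-1}=\frac{u}{p}+\bar u_1+\bar u_2\,p+\cdots,\qquad u\neq0,
\end{equation}
whose coefficients depend on times $t_n,\bar t_n$ and on a variable $s$. The
flows in $t_n$ and $\bar t_n$ are generated by
$\bB_n=(\bL^n)_{\geq0}$ and $\bar\bB_n=(\bar\bL^{-n})_{<0}$ through the bracket
$\{F,G\}=p\,(F_pG_s-F_sG_p)$. In particular, $U=\ln u$ solves the Boyer-Finley
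equation $U_{t_1\bar t_1}+(e^U)_{ss}=0$.

The twistor method of Takasaki and Takebe \cite{TT} selects solutions by means of
relations between \eqref{lax} and two Orlov functions. For the hierarchy truncated
at orders $n_1,n_2\geq1$ these functions are
\begin{equation}\label{orlov}
\bM=\sum_{n=1}^{n_1}n\,t_n\bL^n+s+O(\bL^{-1}),\qquad
\overline\bM=-\sum_{n=1}^{n_2}n\,\bar t_n\bar\bL^{-n}+s+O(\bar\bL).
\end{equation}
Mart\'{\i}nez Alonso and Medina \cite{MM} studied two families of such relations.
One consists of Takasaki's string equations \cite{Ta}, with integers
$\alpha,\beta\geq1$:
\begin{equation}\tag{T}
X:=\bL^{\alpha}=\frac1\beta\,\overline\bM\,\bar\bL^{\beta},\qquad
Y:=\frac1\alpha\,\bM\,\bL^{-\alpha}=\bar\bL^{-\beta}.
\end{equation}
The other describes hodograph sectors. In the power-type case, with integers
$\alpha\geq1$ and $\beta\neq0$, it reads
\begin{equation}\tag{H}
X:=\bL^{\alpha}=\bar\bL^{-\beta},\qquad
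Y:=\frac1\alpha\,\bM\,\bL^{-\alpha}=-\frac1\beta\,\overline\bM\,\bar\bL^{\beta}.
\end{equation}

The scheme of \cite{MM}, and its extension to Whitham hierarchies \cite{MMM},
reduce these relations to an algebraic system with as many equations as unknowns.
The system is then worked out in examples, and its solvability in general is not
proved. Local results are available. Teo \cite{Teo} showed that the times are
local coordinates on a space of pairs of conformal maps, and Elbau and Felder
\cite{EF} proved existence and uniqueness of polynomial curves of small area with
given exterior moments. We know of no general determination of the number of
solutions or of their monodromy, even for $\alpha=\beta=1$.

The present work settles these questions for both families and all values of
$(\alpha,\beta,n_1,n_2)$. Section 2 states the result. Section 3 counts the
solutions of an auxiliary problem with one puncture. Section 4 glues two such
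problems together, determines the monodromy, and gives examples. For instance,
the genus-zero equations of the two-matrix model with potentials of degrees
$n_1,n_2\geq2$ have
\begin{equation}\label{2mm}
N=1+\frac{n_1n_2-n_1-n_2}{n_1+n_2}\binom{n_1+n_2}{n_1}
\end{equation}
solutions.

Several ideas used below have precedents. B\'ezout counts for pairs of polynomials
with $X^b\approx Y^a$ occur in \cite{FGS}. Corrections due to vanishing partial
sums appear in the counts of \cite{Su,CP}. The exponential in \eqref{nu} is the
reciprocal of Bizley's generating function for lattice paths \cite{Bi}. Counting
after a degeneration is the method of tropical geometry \cite{Mi}. Jacobians of
harmonic moment maps are known to be given by resultants \cite{GT}, and the
computation of monodromy from simple ramification goes back to \cite{Ha}.

\section{The twistor equations and the map of times}

Let $\V[i,j]$ be the span of $p^i,\ldots,p^j$, let $F_i$ be the coefficient of
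$p^i$ in $F$, and put $D=p\,\partial_p$. Each equation in (T) and (H) identifies a
series at $p=\infty$ with a series at $p=0$. Hence $X$ and $Y$ are Laurent
polynomials,
\[
X\in\V[-a_2,a_1],\qquad Y\in\V[-b_2,b_1],\qquad a_i+b_i=n_i,
\]
where
\[
(a_1,b_1)=(\alpha,n_1-\alpha),\qquad
(a_2,b_2)=\begin{cases}(n_2-\beta,\beta)&\text{for (T)},\\
(\beta,n_2-\beta)&\text{for (H)}.\end{cases}
\]
With $\tau_1=n_1t_{n_1}/\alpha$ and $\tau_2=-n_2\bar t_{n_2}/\beta$, their extreme
coefficients are
\begin{equation}\label{ext}
X_{a_1}=1,\quad Y_{b_1}=\tau_1,\quad
(X_{-a_2},Y_{-b_2})=\begin{cases}(\tau_2u^{a_2},\,u^{b_2})&\text{for (T)},\\
(u^{a_2},\,-\tau_2u^{b_2})&\text{for (H)}.\end{cases}
\end{equation}
For $\tau_1\tau_2\neq0$ there is thus no solution if $a_1+a_2$ or $b_1+b_2$ is
negative. If one of these sums vanishes, then $X$ or $Y$ is a monomial, and
\eqref{ext} either fixes $u$ independently of $s$ or forces $s=0$. We therefore
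assume
\begin{equation}\label{con}
a_1+a_2\geq1,\qquad b_1+b_2\geq1 .
\end{equation}
For (T) this is the necessary condition $n_1>\alpha-\beta$, $n_2>\beta-\alpha$
found in \cite{MM}.

Let $W\cong\C^{n_1+n_2}\times\C^*$ be the set of triples $(X,Y,u)$ with $X,Y$ in
the above spaces, $X_{a_1}=1$, and with $Y_{-b_2}=u^\beta$ for (T),
$X_{-a_2}=u^\beta$ for (H). A point of $W$ determines
$\bL,\bar\bL,\bM,\overline\bM$, and the times are read off from \eqref{orlov}. As
observed in \cite{MM}, the two constant terms agree. Both are residues, equal to
\begin{equation}\label{s}
s=(Y\,DX)_0=-(X\,DY)_0=\sum_i i\,X_iY_{-i}.
\end{equation}
We obtain a regular map
\[
\Phi:W\longrightarrow\C^{n_1+n_2+1},\qquad (X,Y,u)\mapsto(t,\bar t,s).
\]
The solutions of the string equations are the points of its fibres, and
multiplicities refer to these fibres.

On $W\times\C^*$ we have
$\dd X\wedge\dd Y=\dd\ln\bL\wedge\dd\bM=\dd\ln\bar\bL\wedge\dd\overline\bM$.
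Taking the nonnegative powers of $p$ from the second expression and the negative
powers from the third gives
\begin{equation}\label{form}
\dd X\wedge\dd Y=\dd\ln p\wedge\dd s+\sum_n\dd\bB_n\wedge\dd t_n
+\sum_n\dd\bar\bB_n\wedge\dd\bar t_n .
\end{equation}
This is the two-form formulation of the hierarchy \cite{TT}. So every local
inverse of $\Phi$ solves the truncated dToda hierarchy.

Put $\Delta=a_1b_2-a_2b_1$. Call a pair $(a,b)$ \emph{exceptional} if $a,b\geq0$
and $\gcd(a,b)>1$. The set $\cA$ of \emph{admissible} times is defined by three
conditions.
\begin{description}
\item[A1)] $s\,t_{n_1}\bar t_{n_2}\neq0$.
\item[A2)] $t_{n_1-1}\neq0$ if $(a_1,b_1)$ is exceptional, and
$\bar t_{n_2-1}\neq0$ if $(a_2,b_2)$ is exceptional.
\item[A3)] If $\Delta=0$, the values of $Y^{a_1}/X^{b_1}$ at $\infty$ and $0$
prescribed by \eqref{ext} are different. That is, $\tau_1^\alpha\neq\tau_2^{-b_1}$
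for (T) and $\tau_1^\alpha\neq(-\tau_2)^\alpha$ for (H).
\end{description}
Finally, for $k\neq0$ define the coefficient
\begin{equation}\label{nu}
\nu(a,b;k)=[v^{a-k}w^{b+k}]\;\frac{1}{1-v-w}\,
\exp\Big(-\sum_{aj=bi}\frac{(i+j-1)!}{i!\,j!}\,v^iw^j\Big),
\end{equation}
where the sum is over pairs $(i,j)\neq(0,0)$ of nonnegative integers. It vanishes
if $a-k<0$ or $b+k<0$, and $\nu(a,b;k)=\nu(b,a;-k)$.

\begin{theorem}
Assume \eqref{con}. Let $\sigma=1$ if $\Delta\geq0$ and $\sigma=-1$ if
$\Delta<0$, and put
\begin{equation}\label{N}
N=\sum_{k\geq1}k\;\nu(a_1,b_1;\sigma k)\;\nu(a_2,b_2;-\sigma k).
\end{equation}
\begin{enumerate}
\item $N\geq1$, and for all admissible times the system \emph{(T)} or \emph{(H)}
has exactly $N$ solutions, counted with multiplicity. For generic times they are
distinct, and each extends to a local holomorphic solution of the truncated
hierarchy.
\item These solutions are the branches of one algebraic function, with monodromy
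group $S_N$.
\item The minimal polynomial of $u=e^U$ over $\C(t,\bar t,s)$ has degree $N$ and
Galois group $S_N$. The coefficients of $\bL$ and $\bar\bL$ are rational in $u$ and
the times. The solution is expressible by radicals if and only if $N\leq4$.
\end{enumerate}
\end{theorem}

We add two remarks.
\begin{enumerate}
\item If $(a,b)$ is not exceptional, the exponential does not contribute and
$\nu(a,b;k)=\binom{a+b}{a-k}$. For (T) without exceptional pairs we get
\begin{equation}\label{Nbin}
N=\sum_{k\geq1}k\binom{n_1}{\alpha-\sigma k}\binom{n_2}{\beta-\sigma k},\qquad
\Delta=\alpha n_2+\beta n_1-n_1n_2 .
\end{equation}
\item The examples of Section 4.4 show that the condition $s\neq0$ and the
conditions A2) and A3) cannot be omitted in general.
\end{enumerate}

\section{String equations at one puncture}

\subsection{Charges and residues}

Let $a\neq0$, $n\geq1$, $b=n-a$ and $t_n\neq0$. Consider Laurent polynomials with
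\begin{equation}\label{E}
X=L^a,\qquad aXY=\sum_{m=1}^n m\,t_mL^m+s+O(L^{-1}),\qquad L=p+O(1),
\end{equation}
as $p\to\infty$. Thus $Y=\tau p^b+\cdots$ with $\tau=nt_n/a$.

Both punctures of (T) and (H) are of this form. At $\infty$ we have
$(a,n)=(\alpha,n_1)$. At $0$ we use the variable $q=u/p$ and take
$L=\bar\bL^{-1}$, $(a,n)=(\beta,n_2)$, with times $-\bar t_m$. The role of $(X,Y)$
is then played by $(Y,X)$ for (T) and by $(X,-Y)$ for (H).

Define
\[
\Omega=a\,X\,DY-b\,Y\,DX .
\]
If $M=aXY$, then $\Omega=DM-nM\,DL/L$. Put $B_m=(L^m)_{\geq0}$. The polynomials
$1,DB_1,DB_2,\ldots$ are linearly independent. Hence, for $X=p^a+\cdots$ and
$Y=\tau p^b+\cdots$, condition \eqref{E} is equivalent to the $n$ scalar equations
\begin{equation}\label{G}
\Omega_{\geq0}=G:=-ns-\sum_{m=1}^{n-1}(n-m)\,t_m\,DB_m .
\end{equation}
Note that $B_m$ is a homogeneous polynomial of degree $m$ in $p$ and the zeros of
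$X$. Moreover,
\begin{equation}\label{log}
\frac{\Omega}{XY}\,\frac{\dd p}{p}=a\,\dd\ln Y-b\,\dd\ln X .
\end{equation}
We accordingly give \emph{charge} $-b$ to each zero of $X$ and charge $a$ to each
zero of $Y$.

\begin{lemma}\label{res}
Suppose that pairs $(X,Y)$ converge to $(X^0,Y^0)$ with $X^0Y^0\not\equiv0$, and
that $\Omega/\delta\to F$ for some scalars $\delta\to0$. Then
$F\,\dd p/(p\,X^0Y^0)$ has no residue in $\C^*$.
\end{lemma}

\begin{proof}
The integral of \eqref{log} over a small fixed circle around a zero of $X^0Y^0$ is
$2\pi i$ times an integer, and it tends to zero. So it eventually vanishes. Divide
it by $\delta$ and pass to the limit.
\end{proof}

\begin{lemma}\label{alg}
Let $\Pi$ be a monic polynomial of degree $n\geq2$, let $L=\Pi^{1/n}=p+O(1)$, and
let $B=(L^{n-1})_{\geq0}$. If $\dd B/\Pi$ has no residue in $\C^*$, then
$\Pi=(p-\xi)^n$ for some $\xi$.
\end{lemma}

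\begin{proof}
At infinity $\dd B/\Pi=(n-1)L^{-2}\dd L+O(p^{-n-2})\,\dd p$. There is no residue
there, and hence none at $0$. Therefore $\dd B/\Pi=-(n-1)\,\dd\phi$, where $\phi$
is rational and $\phi=L^{-1}+O(p^{-n-1})$.

Let $\Pi$ have $e$ distinct roots. All poles of $\phi$ are among them, and their
total order is at most $n-e$. So $\phi$ has at most $n-e-1$ finite zeros. The
rational function $\Pi'/(n\Pi)+\phi'/\phi=(\ln L\phi)'$ then has at most $n-1$
poles, all simple, and it is $O(p^{-n-1})$. It must vanish. Hence $L=1/\phi$ is
rational, and since $L^n$ is a polynomial, $L=p-\xi$.
\end{proof}

\subsection{The number of solutions}

\begin{proposition}
Let $k\neq0$, $l=a-k\geq0$ and $l'=b+k\geq0$. For generic $(t,s)$, the system
\eqref{G} has exactly $\nu(a,b;k)$ solutions with
\[
X=p^a+\cdots\in\V[k,a],\qquad Y=\tau p^b+\cdots\in\V[-k,b].
\]
They are simple and satisfy $X_kY_{-k}\neq0$. Furthermore, $\nu(a,b;k)>0$.
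\end{proposition}

\begin{proof}
Write
\[
X=p^k\prod_{i\leq l}(p-\xi_i),\qquad Y=\tau p^{-k}\prod_{i>l}(p-\xi_i),\qquad
\Pi=\prod_{i=1}^n(p-\xi_i).
\]
Let $e_i$ be the charge of $\xi_i$. The total charge is $al'-bl=nk\neq0$, and
\eqref{log} gives
\[
\Omega=\tau\,\Pi\sum_i\frac{e_i\xi_i}{p-\xi_i}.
\]
This is a polynomial of degree less than $n$ in $p$, homogeneous of degree $n$ in
$(p,\xi)$. Choose numbers $g_1,\ldots,g_n$ linearly independent over $\mathbb Q$.
Consider the following $n$ equations for $\xi\in\C^n$, depending on $\lambda\in\C$:
\begin{equation}\label{hom}
\Omega=(1-\lambda)\,G+\lambda\,G^*,\qquad G^*=\tau\,\Pi\sum_i\frac{g_i}{p-\xi_i}.
\end{equation}
The right side has degree at most $n-1$ in $(p,\xi)$.

\emph{The solutions are uniformly bounded for $\lambda$ near $0$ and near $1$.}
Otherwise there are solutions with $R=\max|\xi_i|\to\infty$ and $\lambda\to0$ or
$\lambda\to1$. Replace $(p,\xi)$ by $(Rp,R\xi)$ and pass to a subsequence on which
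the rescaled $\xi$ converges to a nonzero vector. The limit has $\Omega=0$, so
every nonzero root of $\Pi$ carries total charge zero. This is impossible if $n=1$.
For $n\geq2$, Lemma \ref{res} applies with $\delta=1/R$.
\begin{itemize}
\item If $\lambda\to1$, then $F=G^*$. The residue at a root $\zeta\neq0$ is
$\sum_{\xi_i=\zeta}g_i/\zeta$, which does not vanish.
\item If $\lambda\to0$, then $F=-t_{n-1}DB_{n-1}$ with $t_{n-1}\neq0$. The equation
$\Omega=0$ gives $\Pi=L^n$. By Lemma \ref{alg} all the roots coincide, but their
total charge is $nk\neq0$.
\end{itemize}
Both cases are contradictory, which proves the assertion.

It follows that near $\lambda=0$ and near $\lambda=1$ the solutions are finite in
number and their total multiplicity is constant. The total multiplicity of the
isolated solutions of \eqref{hom} is the same for all but finitely many $\lambda$.
So we may count at $\lambda=1$, where the system is
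\begin{equation}\label{model}
\sum_i\frac{e_i\xi_i-g_i}{p-\xi_i}=0 .
\end{equation}

For a set $I$ of indices put $e_I=\sum_{i\in I}e_i$ and $g_I=\sum_{i\in I}g_i$.
Group together the indices with equal $\xi_i$. We see that the solutions of
\eqref{model} correspond to the partitions of $\{1,\ldots,n\}$ into blocks $I$ with
$e_I\neq0$, the common value on $I$ being $\xi_I=g_I/e_I$. These values are
distinct by the choice of the $g_i$.

Near such a solution the system splits, by partial fractions, into one system for
each block. Put $\delta_i=\xi_i-\xi_I$ and $w_i=e_i\xi_I-g_i$. Expansion in powers
of $(p-\xi_I)^{-1}$ turns the system of the block $I$ into
\[
\sum_{i\in I}(w_i+e_i\delta_i)\,\delta_i^{\,m}=0,\qquad 0\leq m<|I|.
\]
Since $\sum_{i\in I}w_i=0$, the initial forms are $\sum e_i\delta_i$ and
$\sum w_i\delta_i^m$ for $1\leq m<|I|$. No sum of the $w_i$ over a nonempty proper
subset of $I$ vanishes, again by the choice of the $g_i$. The Vandermonde
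determinant therefore shows that all $\delta_i$ are equal at a common zero of these
forms, and $e_I\neq0$ then gives $\delta_i=0$. Hence the multiplicity of the block
is the product of the degrees of the forms, namely $(|I|-1)!$.

This is the number of cyclic orders on $I$. Thus \eqref{hom} has, at $\lambda=0$,
as many solutions as there are permutations of the $n$ charges \emph{with no cycle
of total charge zero}. There is at least one such permutation, since an $n$-cycle
qualifies. The passage from $\xi$ to $(X,Y)$ has degree $l!\,l'!$. A cycle on $i$
zeros of $X$ and $j$ zeros of $Y$ has charge $aj-bi$, and
\[
\sum_{(i,j)\neq(0,0)}\frac{(i+j-1)!}{i!\,j!}\,v^iw^j=-\ln(1-v-w).
\]
The exponential formula now shows that the number of pairs $(X,Y)$ is \eqref{nu}.
They are simple for generic times by Sard's theorem, and $kX_kY_{-k}=s\neq0$ by
\eqref{s}.
\end{proof}

\section{Solutions of the string equations}

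\subsection{Location of the zeros}

Let $K$ be the algebraically closed field of convergent Puiseux series in
$\epsilon$, with $|f|=e^{-\operatorname{ord}f}$. Limits are taken as
$\epsilon\to0^+$. For a Laurent polynomial $F$ over $K$ and $\rho>0$, put
$|F|_\rho=\max_i|F_i|\rho^i$. We use the standard properties of Newton polygons.
The norm $|\cdot|_\rho$ is multiplicative, and $\ln|F|_\rho$ is a convex piecewise
linear function of $\ln\rho$. Its corners are at the absolute values of the zeros
of $F$. Between corners a single monomial dominates, and its exponent is the slope.

\begin{lemma}\label{dich}
Let $X,Y$ over $K$ satisfy \eqref{E}, and let $XY$ have a pole at $p=0$. Suppose
that all $|t_m|\leq1$, that $|t_n|=|s|=1$, and that $|t_{n-1}|=1$ if $(a,b)$ is
exceptional. Let $R$ be the largest absolute value of a zero of $XY$, and let
$\mu=\min_\rho|XY|_\rho$. Then either $R=\mu=1$, or else $R>1$, $\mu>1$ and
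\begin{equation}\label{ray}
|X|_\rho=\mu^{a/n},\qquad |Y|_\rho=\mu^{b/n}
\end{equation}
at every minimizing $\rho$. In the second case, $|\Omega_{<0}|_R<R^{n-1}$ implies
$\mu=R^n$.
\end{lemma}

\begin{proof}
By \eqref{s}, $|XY|_\rho\geq1$ for all $\rho$. For $\rho\geq R$ we have
$|X|_\rho=\rho^a$ and $|Y|_\rho=\rho^b$. Hence $R\geq1$, and $R=1$ implies $\mu=1$.
Assume $R>1$. From \eqref{G} we get
\begin{equation}\label{bound}
|\Omega_{\geq0}|_R\leq R^{n-1}.
\end{equation}

Suppose first that $|\Omega_{<0}|_R\geq R^{n-1}$. For $\rho<R$ the negative powers
then dominate $\Omega$, so $|\Omega|_\rho$ is strictly decreasing and exceeds $1$.
Since $|\Omega|_\rho\leq|XY|_\rho$, we get $\mu>1$. Consider an interval below $R$
on which the dominant exponents of $X$ and $Y$ are $i$ and $j$. If $aj\neq bi$,
then $|\Omega|_\rho=|XY|_\rho$ there, which forces $i+j<0$. So $aj=bi$ whenever
$i+j\geq0$. The equality $|Y|_\rho^a=|X|_\rho^b$ therefore persists from $\rho=R$
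down to the smallest minimizing $\rho$. This gives \eqref{ray}.

Suppose now that $|\Omega_{<0}|_R<R^{n-1}$. Take $z\in K$ with $|z|=R$, and let
$X^0,Y^0$ be the limits of $z^{-a}X(zp)$ and $z^{-b}Y(zp)$. The product $X^0Y^0$
has a zero in $\C^*$, and by \eqref{bound} the pair $(X^0,Y^0)$ has $\Omega=0$. Its
lowest exponents $i\leq a$ and $j\leq b$ thus satisfy $aj=bi$ and
$(i,j)\neq(a,b)$. They are the dominant exponents just below $R$.

If $i+j<0$, the minimum is attained only at $R$. If $i+j=0$, then $i=j=0$, and both
norms are constant on the minimizing interval, which ends at $R$. In either case
$\mu=R^n$ and \eqref{ray} holds.

If $i+j>0$, then $(i,j)=\theta\,(a,b)$ with $0<\theta<1$, so $(a,b)$ is
exceptional. Now $X^0Y^0$ is a polynomial proportional to $(X^0)^{n/a}$, and it
vanishes both at $0$ and in $\C^*$. Also, $z^{1-n}\Omega(zp)$ tends to a nonzero
multiple of the polynomial $DB_{n-1}$ formed from $X^0$. This contradicts Lemmas
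\ref{res} and \ref{alg}.
\end{proof}

We apply this lemma at both punctures. Let $(t,\bar t,s)$ be $K$-valued times with
a limit in $\cA$, let $\eta\in K^*$, and consider a solution over $K$ for the times
$(t_m,\eta^m\bar t_m,s)$. Put $\gamma=\eta^\beta$ for (T) and
$\gamma=\eta^{-\beta}$ for (H), and define
\begin{equation}\label{resc}
u'=\eta u,\qquad q=u'/p,\qquad X(p)=\gamma\,X'(q),\qquad Y(p)=\gamma^{-1}Y'(q).
\end{equation}
This amounts to replacing $\bar\bL$ by $\bar\bL/\eta$. So $(X',Y')$ solves the
problem at the second puncture with the times $\bar t_m$. Let $R$ and $\bar R$ be
the numbers given by Lemma \ref{dich} in the variables $p$ and $q$. The number
$\mu$ is the same for both.

If $\mu>1$, then \eqref{ray} gives $|X|=\mu^{a_1/n_1}$ and $|X'|=\mu^{a_2/n_2}$ at
a minimizing radius.

If $\mu=1$, then $R=\bar R=1$. So the zeros of $XY$ lie in $|u'|\leq|p|\leq1$, and
$|XY|_\rho=1$ at both ends of this range. By convexity, $|XY|_\rho=1$ throughout
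it. If $|u'|<1$, the dominant monomials inside the range are therefore $X_kp^k$ and
$Y_{-k}p^{-k}$ for a single integer $k$. All terms of \eqref{s} with $i\neq k$ then
have absolute value less than $1$, so $k\neq0$. In all cases with $\mu=1$ we have
$|X|_1=1$ and $|X|_{|u'|}=|\gamma|$.

One of the following alternatives thus holds.
\begin{description}
\item[I)] $\mu>1$ and $|\gamma|=\mu^{\Delta/(n_1n_2)}$.
\item[II)] $|u'|=|\gamma|=1$, and all zeros of $XY$ have absolute value $1$.
\item[III)] $|u'|<1$ and $|\gamma|=|u'|^k$ with $k\neq0$. The limit of $(X,Y)$
lies in $\V[k,a_1]\times\V[-k,b_1]$. The limit of $(X',Y')$, in the variable $q$,
lies in $\V[-k,a_2]\times\V[k,b_2]$.
\end{description}

\subsection{The number of solutions}

\emph{The map $\Phi$ is proper over $\cA$.} By the curve selection lemma, it is
enough to show that a solution over $K$ has a limit in $W$ whenever its times have
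a limit in $\cA$. Take $\eta=1$, so that $\gamma=1$. Alternative III) is
impossible, and II) gives the required limit. Alternative I) can occur only if
$\Delta=0$.

Assume then that $\Delta=0$ and $\mu>1$. At the second puncture the polynomial
$\Omega$ of Section 3 is $a_2X\,DY-b_2Y\,DX$. This is a nonzero constant multiple
of the polynomial $\Omega$ of the first puncture. Let $\rho_0=|u|/\bar R$ be the
smallest absolute value of a zero of $XY$. Using \eqref{bound} at both punctures,
\[
|\Omega_{\geq0}|_\rho\leq R^{n_1-1},\qquad
|\Omega_{<0}|_\rho\leq\bar R^{\,n_2-1}\rho_0/\rho,\qquad \rho_0\leq\rho\leq R .
\]
The punctures enter symmetrically, so we may suppose that
$R^{n_1-1}\geq\bar R^{\,n_2-1}$. Then $\mu=R^{n_1}$. This is clear if $\rho_0=R$,
and otherwise it is the last assertion of Lemma \ref{dich}.

Hence $|\Omega|_\rho<|XY|_\rho$ at every corner. After rescaling at a corner, the
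limit pair has $\Omega=0$, so $(Y^0)^{a_1}/(X^0)^{b_1}$ is constant. Compare its
highest and lowest terms. We find that the quotient $Y_j^{a_1}/X_i^{b_1}$ of the
dominant coefficients changes across the corner by a factor tending to $1$. After
passing all the corners, we see that the values of $Y^{a_1}/X^{b_1}$ at $\infty$
and at $0$ have the same limit. This contradicts A3), and properness is proved.

The fibres over $\cA$ are compact subvarieties of $W$, and hence finite. A proper
map with finite fibres between complex manifolds of equal dimension, over a
connected base, has the same number of points in each fibre, counted with
multiplicity. It remains to compute this degree.

\medskip
\emph{The degree is $N$.} Fix generic complex times $(t,\bar t,s)$, and choose
$\eta=\epsilon^{\pm1}$ so that $\gamma=\epsilon^{\sigma|\beta|}$. The curve
$(t_m,\eta^m\bar t_m,s)$ passes through a generic point at $\epsilon=1$. The degree
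of $\Phi$ therefore equals the number of distinct solutions over $K$.

Since $|\gamma|^\sigma<1$ and $\sigma\Delta\geq0$, alternatives I) and II) are
excluded. Every solution is of type III), with $\sigma k>0$. Its two limits solve
the one-puncture problems of the Proposition. The number of possible pairs of
limits is $\nu(a_1,b_1;k)\,\nu(a_2,b_2;-k)$, where for (T) we have used the
symmetry of $\nu$. We show that each pair comes from exactly $|k|$ solutions.

Take as unknowns the coefficients
\begin{gather*}
X_i\ \ (k\leq i<a_1),\qquad Y_j\ \ (-k\leq j<b_1),\\
X'_i\ \ (-k\leq i<a_2),\qquad Y'_j\ \ (k\leq j<b_2),
\end{gather*}
near the given pair. There are $n_1+n_2$ of them, and the four leading coefficients
are fixed. Regard $u'$ as a parameter. Define all remaining coefficients by
\begin{gather*}
X(p)=\gamma_1X'(u'/p),\qquad Y(p)=\gamma_2Y'(u'/p),\\
\gamma_1=\frac{X_k}{X'_{-k}}\,u'^{\,k},\qquad
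\gamma_2=\frac{Y_{-k}}{Y'_{k}}\,u'^{\,-k}.
\end{gather*}
Each remaining coefficient is a holomorphic function of the unknowns times a
positive power of $u'$. For example, $X_i=X_kX'_{-i}\,u'^{\,k-i}/X'_{-k}$ for
$i<k$.

The $n_1+n_2$ equations \eqref{G} at the two punctures are therefore holomorphic at
$u'=0$. There they decouple into the two one-puncture systems, whose solutions are
simple. By the implicit function theorem they have a unique solution near the given
pair, and it is holomorphic in $u'$. Evaluating \eqref{s} at both punctures gives
$s=\gamma_1\gamma_2\,s$, so $\gamma_2=\gamma_1^{-1}$.

The only condition in \eqref{resc} still to be imposed is $\gamma_1=\gamma$. It has
the form
\[
u'^{\,k}\,\big(C+O(u')\big)=\epsilon^{\sigma|\beta|},\qquad C\neq0,
\]
and since $\sigma k>0$ it has exactly $|k|$ roots $u'\in K$ tending to $0$. Summing
over $k$ gives \eqref{N}.

\medskip
\emph{The number $N$ is positive.} By the Proposition, the product
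$\nu(a_1,b_1;k)\nu(a_2,b_2;-k)$ is positive when $k\neq0$ and
\[
-\min(a_2,b_1)\leq k\leq\min(a_1,b_2).
\]
This range is not empty, by \eqref{con} and $n_i\geq1$. If $b_2\leq0$, then
$a_2,b_1>0$ and $\Delta<0$. Hence $\Delta\geq0$ makes the right end of the range
positive. If $a_2\leq0$, then $\Delta\geq(a_1+a_2)b_2>0$. If $b_1\leq0$, then
$\Delta\geq a_1(b_1+b_2)>0$. Hence $\Delta<0$ makes the left end negative. So
$N\geq1$. Together with Sard's theorem and \eqref{form}, this proves part 1 of the
Theorem.

\subsection{Monodromy}

Let $S_X$ and $S_Y$ be the sets of nonzero integers in $[-a_2,a_1]$ and
$[-b_2,b_1]$. Suppose that one of them has a single element, or that both equal
$\{-1,1\}$. Then $(a_1,a_2)=(1,0)$, or $\{b_1,b_2\}=\{0,1\}$, or all four pole
orders equal $1$. In each case \eqref{N} gives $N=1$, and parts 2 and 3 are
immediate. We exclude these cases from now on.

\medskip
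\emph{The critical locus.} Contracting \eqref{form} with $D$ and with a tangent
vector $\delta$ of $W$, we get
\begin{equation}\label{jac}
DX\,\delta Y-DY\,\delta X=\delta s+\sum_nD\bB_n\,\delta t_n
+\sum_nD\bar\bB_n\,\delta\bar t_n .
\end{equation}
Here $\delta X\in\V[-a_2,a_1-1]$ and $\delta Y\in\V[-b_2,b_1]$ are arbitrary, and
the functions $1,D\bB_n,D\bar\bB_n$ form a basis of $\V[-n_2,n_1]$. The left side
is a Sylvester map. Up to a nonvanishing factor, the Jacobian of $\Phi$ is thus the
resultant of $p^{a_2}DX$ and $p^{b_2}DY$. The first of these has nonzero leading
coefficient, and one of the two has constant term $-\beta u^\beta$. So the critical
locus $Z$ consists of the points where $DX$ and $DY$ have a common zero
$p_0\in\C^*$.

For fixed $p_0$ this condition is linear in $X$ and in $Y$. Hence the pairs $(X,Y)$
satisfying it for some $p_0$ form a nonempty irreducible set, and $Z$ is an
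unramified cover of that set. At its generic point the following properties hold.
\begin{enumerate}
\item[(a)] $D^2X(p_0)$ and $D^2Y(p_0)$ are nonzero. This follows from the
Vandermonde determinant, since $|S_X|,|S_Y|\geq2$.
\item[(b)] There is no other common zero. Indeed, one of the two sets, say $S_Y$,
contains two consecutive integers. So the values of $DY$ at distinct points of
$\C^*$ are nonproportional linear forms in $Y$.
\item[(c)] $D^3X/D^2X\neq D^3Y/D^2Y$ at $p_0$. If one of the sets has at least
three elements, the corresponding ratio can be varied. If both have two elements,
the ratios are the sums of these elements. Equal sums would give $S_X=S_Y$. As
$\{-1,1\}$ is excluded, this set would be $\{\alpha-1,\alpha\}$ with $\alpha\geq2$.
Then $a_2,b_2\leq0$, contrary to $n_2\geq1$.
\end{enumerate}

At such a point the kernel of $\dd\Phi$ is spanned by
\begin{equation}\label{ker}
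\delta X=\frac{DX}{p-p_0},\qquad \delta Y=\frac{DY}{p-p_0},
\end{equation}
and this vector has $\delta u\neq0$. Let $p_X$ and $p_Y$ be the zeros of $DX$ and
$DY$ near $p_0$. Locally the Jacobian is a nonvanishing multiple of
$\ln(p_X/p_Y)$. Along \eqref{ker},
\[
\delta\ln\frac{p_X}{p_Y}=\frac{1}{2p_0}
\Big(\frac{D^3Y}{D^2Y}-\frac{D^3X}{D^2X}\Big)(p_0)\neq0 .
\]
Thus $\Phi$ has a fold, of local form $(z_1,z_2,\ldots)\mapsto(z_1^2,z_2,\ldots)$,
at the generic point of each component of $Z$. The closure $\cD$ of $\Phi(Z)$ is
therefore a hypersurface. By \eqref{jac}, its tangent hyperplane is
\begin{equation}\label{tan}
\delta s+\sum_nD\bB_n(p_0)\,\delta t_n+\sum_nD\bar\bB_n(p_0)\,\delta\bar t_n=0 .
\end{equation}
Both $\delta s$ and $\delta t_1$ occur in \eqref{tan}, because $D\bB_1(p_0)=p_0$.
So every component of $\cD$ meets $\cA$ and projects dominantly to the plane of
$(t_{n_1},\bar t_{n_2})$.

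\medskip
\emph{Transpositions.} The hyperplane \eqref{tan} and the times determine the point
of $Z$. Indeed, $D\bB_1(p_0)=p_0$, and for $n\geq2$ the number $D\bB_n(p_0)$ equals
$n\,p_0\,u_{n-1}$ plus a polynomial in $p_0,u_1,\ldots,u_{n-2}$. This determines
$p_0,u_1,\ldots,u_{n_1-1}$. In the same way the numbers $D\bar\bB_n(p_0)$ determine
$u,\bar u_1,\ldots,\bar u_{n_2-1}$. From \eqref{orlov} we then recover the $n_1$
highest and the $n_2$ lowest coefficients of both $X$ and $Y$. By \eqref{con}, these
are all their coefficients.

A generic point of any component of $\cD$ thus has exactly one critical preimage,
which is a fold. So the small loops around $\cD$ act on the $N$ solutions as
transpositions. Let $\Gamma$ be the normal subgroup of the monodromy group that
they generate. A group generated by transpositions is the product of the symmetric
groups of its orbits. It remains to show that $\Gamma$ has only one orbit.

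\medskip
\emph{Transitivity of $\Gamma$.} The small loops around $\cD$ normally generate the
kernel of $\pi_1(\cA\setminus\cD)\to\pi_1(\cA)$. Hence $\pi_1(\cA)$ acts on the set
of orbits of $\Gamma$. Fix generic values of $t_{n_1}$ and $\bar t_{n_2}$. The
resulting slice $\cA_0$ of $\cA$ is the complement in an affine space of at most
three coordinate hyperplanes $h=0$, where $h$ is $s$, $t_{n_1-1}$ or
$\bar t_{n_2-1}$. So $\pi_1(\cA_0)$ is abelian and is generated by loops around
these hyperplanes. By \eqref{ext}, the corresponding slice $W_0$ of $W$ is
$\C^{n_1+n_2-2}\times\C^*$. It is irreducible, so $\pi_1(\cA_0)$ is transitive on
the orbits of $\Gamma$.

Each function $h\circ\Phi$ has a zero on $W_0$. Otherwise it would equal $Cu^m$,
with $m\neq0$ because $\Phi(W_0)$ contains $\cA_0$. But $W_0$ contains a fold, where
the vector \eqref{ker} is tangent to $W_0$ and has $\delta h=0$, $\delta u\neq0$.

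No component of $\cD$ lies in the hyperplane $h=0$. So $Z\cap\{h\circ\Phi=0\}$ has
codimension at least two in $W$, and also in the generic slice $W_0$. Hence
$\Phi|_{W_0}$ is a local isomorphism at some zero of $h\circ\Phi$. A loop around
$h=0$ therefore fixes one solution, and with it one orbit of $\Gamma$. In a
transitive abelian permutation group, an element with a fixed point is the identity.
So $\pi_1(\cA_0)$ acts trivially, there is only one orbit, and $\Gamma=S_N$. This
proves part 2.

The monodromy group is the Galois group of the normal closure of $\C(W)$ over
$\C(t,\bar t,s)$ \cite{Ha}. As $S_N$ is primitive, this extension has no proper
intermediate field. The function $u$ is not rational in the times, since it is
finite at the folds and $\delta u\neq0$ along \eqref{ker}. Thus $u$ generates
$\C(W)$. Finally, $S_N$ is solvable exactly when $N\leq4$. This proves part 3 and
completes the proof of the Theorem.\qed

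\subsection{Examples}

The table lists the values of \eqref{N} for cases in which \cite{MM} gives an
implicit equation for $u$. In each of them $N$ agrees with the degree of that
equation, once factors of $u$ are removed. The last row corresponds to the choice
$g(P)=P^{3/2}$ of \cite{MM}, which amounts to $t_3=1$, $t_2=0$.
\[
\begin{array}{c|c|c}
\text{type}&(\alpha,\beta,n_1,n_2)&N\\ \hline
\text{T}&(\alpha,\alpha,1,1)&2\alpha-1\\
\text{T}&(4,2,3,1)&7\\
\text{T}&(3,2,2,1)&5\\
\text{T}&(5,3,3,1)&11\\
\text{T}&(2,1,3,1)&3\\
\text{T}&(3,1,4,1)&6\\
\text{H}&(2,-1,1,1)&3\\
\text{H}&(3,-2,1,1)&5\\
\text{H}&(2,-1,3,1)&5
\end{array}
\]

\subsection*{I) Type (T), $\alpha=\beta$, $n_1=2$, $n_2=1$}

The equation obtained in \cite{MM} can be written as
\[
\alpha^5u^{3\alpha}-\alpha^4s\,u^{2\alpha}
-\alpha^2(\alpha-1)\,t_1\bar t_1\,u^{\alpha+1}
-2(\alpha-1)(\alpha-2)\,t_2\bar t_1^{\,2}\,u^2=0 .
\]
For $\alpha\geq3$ it has $3\alpha-2$ nonzero roots, as \eqref{Nbin} predicts. For
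$\alpha=2$ the pair $(a_1,b_1)=(2,0)$ is exceptional. The exponential in \eqref{nu}
is then $1-v$, and $N=3$, whereas \eqref{Nbin} would give $4$. The equation indeed
becomes $8u^3-4su-t_1\bar t_1=0$. One solution is lost at $t_1=0$, which shows the
need for A2).

\subsection*{II) Type (T), $\alpha=\beta=1$}

These are the genus-zero equations of the two-matrix model \cite{Be}. Let
$n_1,n_2\geq2$. For $n_1=n_2=2$ we have $\Delta=0$, $N=1$ and
$s=u\,(1-\tau_1\tau_2)$, which shows the need for $s\neq0$ and for A3). In all other
cases $\Delta<0$, and \eqref{Nbin} gives
\[
N=\sum_{k\geq1}k\binom{n_1}{k+1}\binom{n_2}{k+1}
=1+\sum_{j\geq0}(j-1)\binom{n_1}{j}\binom{n_2}{j}.
\]
Vandermonde's convolution turns this into \eqref{2mm}. In these cases the count
holds whenever $s\,t_{n_1}\bar t_{n_2}\neq0$.

As a check, take $n_1=n_2=3$, $\tau_1=\tau_2=1$ and
$t_1=t_2=\bar t_1=\bar t_2=0$. The string equations reduce to
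\[
(1-4u)Y_0=X_0^2,\qquad (1-4u)X_0=Y_0^2,\qquad s=u-2u^2-4uX_0Y_0 .
\]
For generic $s$ there are two solutions with $X_0=Y_0=0$. The others have
$X_0^3=(1-4u)^3$ and $s=u-2u^2-4u(1-4u)^2$, and there are nine of them. The total is
$11$, in agreement with \eqref{2mm}.

\subsection{Applications to contour dynamics}

Let a simple curve around the origin be parametrized by an exterior conformal map
\[
z(p)=r\,p+r_0+\cdots+r_{n-1}\,p^{1-n},\qquad r>0 .
\]
Let it enclose area $\pi t_0$ and have exterior harmonic moments $t_1,\ldots,t_n$,
with $t_n\neq0$. By \cite{WZ,MM}, the function $\bL(p)=z(p/r)$ gives a solution of
(T) with
\[
\alpha=\beta=1,\qquad n_1=n_2=n,\qquad s=t_0,\qquad \bar t_m=-t_m^*,\qquad u=r^2 .
\]
Different curves give different solutions, and for $n\geq3$ these times are always
admissible. Consequently, for $n\geq3$ and any area, at most
\[
N=1+\frac{n-2}{2}\binom{2n}{n}\qquad(N=11,\ 71,\ 379\ \text{ for }\ n=3,4,5)
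\]
such curves share the same area and moments. This is the exact number of complex
solutions, counted with multiplicity. We do not determine how many of them are
univalent.

The real slice $\bar t_m=-t_m^*$ is Zariski dense in the space of times, so the
curve constructed in \cite{EF} lies on one of the $N$ branches. Its squared
conformal radius is therefore an algebraic function of the area, the moments and
their conjugates, of degree exactly $N$ and with Galois group $S_N$. Thus the
formula by radicals for the ellipse ($n=2$) has no analogue for general moments when
$n\geq3$. The square-root formula for the hypotrochoid in \cite{MM} is confined to
the slice $t_1=t_2=0$, where it accounts for two of the eleven solutions.

\end{document}
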